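# A sharp sphere-or-point theorem for the Dirac equation on the three-torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Lin proved that on a spectrally large three-torus, the flat connections for which a small generic perturbation of the Dirac operator has kernel form a two-sphere. We remove the genericity assumption, replace smallness by an explicit bound, and weaken the curvature hypothesis. The locus is then always a real-analytic two-sphere or a single point, including for the unperturbed operator. For scalar perturbations, our bound is optimal on every flat torus. We also show that Lin's spectral threshold is optimal: just below it, the locus can have arbitrarily many components. The proof rests on a formula for monopole Floer homology in terms of sublevel sets of Dirac eigenvalues.

## 1. Introduction

Let $(Y,g)$ be a closed, connected, oriented Riemannian three-manifold with $b_1(Y)\ge1$. Let $\mathfrak s$ be a torsion spin$^c$ structure with spinor bundle $S$. The spin$^c$ connections with flat determinant, modulo gauge, form a torus $\mathbb T\cong H^1(Y;\mathbb R)/2\pi H^1(Y;\mathbb Z)$. For a smooth Hermitian endomorphism $A$ of $S$, put
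$$H_b=D_b-A,\qquad \mathsf K=\mathsf K(A)=\{b\in\mathbb T:\ker H_b\neq0\}.$$
Call $A$ *simple* if $\dim_{\mathbb C}\ker H_b\le1$ for all $b$. Write $A=\tau+A_0$, with $\tau$ a function and $A_0$ traceless. Let $\|A\|$ be the supremum of the pointwise operator norm.

Let $\lambda_1^*$ be the first eigenvalue of the Hodge Laplacian on coexact 1-forms. Let $s$ be the scalar curvature, and $\tilde s$ the sum of the two least Ricci eigenvalues. On $T^3$, let $\mathsf s_0\in\mathbb T$ be the spin structure that carries parallel spinors for a flat metric.

### Previous results

Lin [L] calls $g$ *spectrally large* if $\lambda_1^*>-\frac12\inf\tilde s$. By Lin and Lipnowski [L1, LL1], this condition excludes irreducible Seiberg–Witten solutions. To my knowledge, the best previous result on $\mathsf K$ is the main theorem of [L]:

> If $g$ is a spectrally large metric on $T^3$, then $\mathsf K$ is diffeomorphic to $S^2$ for generic, sufficiently $C^0$-small $A$.

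Lin also shows that the sphere encloses $\mathsf s_0$ when $A_0$ is small compared with $\tau$. For general spectrally large $Y$ and small generic $A$, he computes the Floer homology when $A$ is simple and all spectral flows in $\mathbb T$ are at most one. The case $b_1(Y)=1$ is developed in [LL2].

### New results

With $s_-=\max(-s,0)$ and $\tilde s_-=\max(-\tilde s,0)$, set
$$\gamma(g)=\max\Big\{\lambda_1^*-\tfrac12\sup\tilde s_-\,,\ \ \tfrac34\lambda_1^*-\tfrac12\sup s_-\Big\}.$$
Spectral largeness says that the first entry is positive. Our hypothesis is
$$2\sqrt{\lambda_1^*}\,\|A\|+\|A_0\|^2<\gamma(g).\tag{G}$$

**Theorem 1.** *Let $Y=T^3$ and assume* (G). *Then exactly one of the following holds.*

1. *$\mathsf K$ is a real-analytic embedded two-sphere, and the kernel is one-dimensional at each of its points.*
2. *$\mathsf K$ is a single point, and the kernel there is two-dimensional.*

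*Case 1 holds for an open dense subset of the $A$ satisfying* (G). *If $A_0=0$, then in case 2 the point is $\mathsf s_0$, and in case 1 the ball bounded by $\mathsf K$ contains $\mathsf s_0$ and no other spin structure.*

This contains Lin's theorem and strengthens it in three ways.

- There is no genericity assumption. In particular, $A=0$ is allowed.
- The permitted size of $A$ is explicit.
- A scalar curvature bound, $\lambda_1^*>-\frac23\inf s$, can replace the Ricci bound. This admits metrics with bounded $\lambda_1^*$ and arbitrarily negative $\inf\tilde s$ (see the end of §6).

Taking $A$ constant gives an eigenvalue estimate that depends on the spin structure. For estimates of this kind on surfaces, see [AB].

**Corollary.** *For every metric on $T^3$ and each of the seven spin structures other than $\mathsf s_0$, every Dirac eigenvalue $\mu$ satisfies*
$$|\mu|\ge\frac{\gamma(g)}{2\sqrt{\lambda_1^*}}.$$
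*On every flat torus, equality is attained for one of these spin structures.*

Both the bound on $A$ and Lin's threshold are optimal.

**Theorem 2.**

(a) *On every flat $T^3$, the conclusion of Theorem 1 fails for the constant $A=\frac12\sqrt{\lambda_1^*}$, which gives equality in* (G).

(b) *For every $\epsilon>0$ and $N\ge2$, there is a metric on $T^3$ with*
$$\lambda_1^*>(1-\epsilon)\big(-\tfrac12\inf\tilde s\big)$$
*for which the conclusion of Theorem 1 fails for all sufficiently small $A$. For all sufficiently small simple $A$, the locus $\mathsf K$ has at least $N$ components.*

Generic $A$ are simple on $T^3$ [L, §1], so Lin's conclusion also fails in (b).

Now let $Y$ be arbitrary. Since $\mathfrak s$ is torsion, there is no spectral flow around loops in $\mathbb T$. The eigenvalues of $H_b$, with multiplicity, therefore form continuous functions $\cdots\le\omega_j\le\omega_{j+1}\le\cdots$ on $\mathbb T$, which we call *bands*. Put
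$$X_j=\{\omega_j<0\},\qquad\mathsf K_j=\{\omega_j=0\}.$$

Local systems on $\mathbb T$ give local coefficients for the monopole Floer homology $\widehat{HM}$ of [KM]. A *character* will mean a homomorphism $\chi:\pi_1\mathbb T\to\mathbb F^\times$, where $\mathbb F$ is a field of characteristic two. The number $h(\chi)=\dim_{\mathbb F}\widehat{HM}_*(Y,\mathfrak s;\chi)$ is a topological invariant. Floer gradings are taken up to an overall shift.

**Theorem 3.** *Assume* (G).

(a) *For every local system $\Gamma$ of $\mathbb F_2$-vector spaces on $\mathbb T$, there is a spectral sequence*
$$E^1_{p,j}=H_p(X_j;\Gamma)\ \Longrightarrow\ \widehat{HM}_{p+2j}(Y,\mathfrak s;\Gamma),\qquad d^r:E^r_{p,j}\to E^r_{p-2r-1,\,j+r}.$$

(b) *Let $\chi$ be a nontrivial character. If $b_1(Y)\le3$, or if $A$ is simple, then*
$$\widehat{HM}_k(Y,\mathfrak s;\chi)\cong\bigoplus_jH_{k-2j}(X_j;\chi).$$

(c) *If $A$ is simple, then $\mathsf K$ is a real-analytic hypersurface, and for every nontrivial character*
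$$\dim H_*(\mathsf K;\chi)=h(\chi)+h(\chi^{-1}).$$

Thus, for simple $A$ satisfying (G), the total twisted Betti numbers of $\mathsf K$ are topological invariants of $(Y,\mathfrak s)$. No restriction on the spectral flow or on the size of $b_1(Y)$ is needed.

The Bochner argument in §2 extends that of [L1, LL1]. Perturbing by a Morse function adapted to $\mathsf K$ is Lin's idea [L]. The main new ingredient is a filtration of the Floer complex by band number. The resulting spectral sequence is analogous to that of Agrachev and Lerario for systems of quadratic inequalities [AL]. Lin's theorem is not used in the proofs.

## 2. A Bochner inequality

We use the Clifford multiplication $\rho$ of [KM] and put $\sigma=-i\rho$. In an oriented orthonormal frame,
$$\sigma_j\sigma_k=\delta_{jk}+i\epsilon_{jkl}\sigma_l.$$
Fix a connection $B_0$ with flat determinant. For a real 1-form $a$, the connection $\nabla$ given by $B_0-ia$ has Dirac operator $D_a=i\sum\sigma_k\nabla_k=D_0+\sigma(a)$. With $\operatorname{curl}=*d$, the Weitzenböck formula is
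$$D_a^2=\nabla^*\nabla+\tfrac s4-\sigma(\operatorname{curl}a).$$

The *current* of a spinor $\Psi$ is the real 1-form $\xi=\xi(\Psi)$ with components $\xi_k=\langle\sigma_k\Psi,\Psi\rangle$. It satisfies $|\xi|=|\Psi|^2$. We identify the tangent spaces of $\mathbb T$ with the space $\mathcal H$ of harmonic 1-forms, equipped with the $L^2$ metric. Let $J(\Psi)\in\mathcal H$ be the harmonic part of $\xi(\Psi)$, so that
$$\langle J(\Psi),v\rangle=\langle\sigma(v)\Psi,\Psi\rangle_{L^2}\qquad(v\in\mathcal H).$$

**Lemma 4.** *Assume* (G), *and let $D_a\Psi=A\Psi$ with $\Psi\not\equiv0$. Then:*

(a) *if $a$ is closed, then $J(\Psi)\neq0$;*

(b) *$\operatorname{curl}a+\frac12\xi(\Psi)\not\equiv0$.*

*Proof.* Write $A_0=\sigma(\alpha)$, and let $\nabla$ be the connection corresponding to $a-\alpha$. Then $D_{a-\alpha}\Psi=\tau\Psi$. Put $u=|\Psi|^2$.

We have $\nabla_j\xi_k=2\operatorname{Re}\langle\sigma_k\nabla_j\Psi,\Psi\rangle$. Taking the trace gives $d^*\xi=0$. The relation $\epsilon_{ljk}\sigma_k=-i(\sigma_l\sigma_j-\delta_{lj})$ gives
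$$\operatorname{curl}\xi+2\tau\xi=2\operatorname{Re}\langle i\nabla\Psi,\Psi\rangle.$$
The four vectors $i\Psi,\sigma_1\Psi,\sigma_2\Psi,\sigma_3\Psi$ are orthogonal over $\mathbb R$ and have length $|\Psi|$. Hence
$$4u|\nabla\Psi|^2=|\nabla\xi|^2+|\operatorname{curl}\xi+2\tau\xi|^2.\tag{1}$$

Since $D_{a-\alpha}^2\Psi=\tau^2\Psi+i\sigma(d\tau)\Psi$, the Weitzenböck formula yields
$$\tfrac12d^*du+|\nabla\Psi|^2+\tfrac s4u-\langle\operatorname{curl}(a-\alpha),\xi\rangle=\tau^2u.$$
Multiply by $2u$, substitute (1), and integrate. The terms in $\tau^2$ cancel. Integrate the $\operatorname{curl}\alpha$ term by parts, using $\operatorname{curl}(u\xi)=u\operatorname{curl}\xi+du\times\xi$. The result is
$$Q(\xi)+\int\Big(2\langle\tau\xi+u\alpha,\operatorname{curl}\xi\rangle+|du|^2+2\langle du,\xi\times\alpha\rangle\Big)=2\int u\langle\operatorname{curl}a,\xi\rangle,\tag{2}$$
where
$$Q(\xi)=\tfrac12\int\big(|\nabla\xi|^2+|\operatorname{curl}\xi|^2+s|\xi|^2\big).$$

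Suppose that (a) or (b) fails. In either case $\xi$ is nonzero and coexact, and the right side of (2) is at most zero. Put $Z=\|\operatorname{curl}\xi\|_{L^2}^2/\lambda_1^*$, so that $Z\ge\|\xi\|_{L^2}^2>0$.

Bochner's formula for the coclosed form $\xi$ gives
$$Q(\xi)=\int\Big(|\operatorname{curl}\xi|^2+\tfrac12\big(s|\xi|^2-\operatorname{Ric}(\xi,\xi)\big)\Big)\ge\big(\lambda_1^*-\tfrac12\sup\tilde s_-\big)Z.$$
The pointwise inequality $|\nabla\xi|^2\ge\frac12|\operatorname{curl}\xi|^2$ gives instead
$$Q(\xi)\ge\big(\tfrac34\lambda_1^*-\tfrac12\sup s_-\big)Z.$$
So $Q(\xi)\ge\gamma(g)Z$.

The pointwise operator norm of $A$ is $|\tau|+|\alpha|$, so $|\tau\xi+u\alpha|\le\|A\||\xi|$. Also, $|du|^2+2\langle du,\xi\times\alpha\rangle\ge-\|A_0\|^2|\xi|^2$. The left side of (2) is therefore at least
$$\big(\gamma(g)-2\sqrt{\lambda_1^*}\|A\|-\|A_0\|^2\big)Z>0,$$
a contradiction. ∎

Part (b) excludes irreducible Seiberg–Witten solutions. Part (a) shows that a simple eigenvalue automatically vanishes transversely.

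## 3. Bands and a Morse function

We use two facts from perturbation theory [Ka].

- Suppose the endpoints of a bounded interval $I$ are not eigenvalues of $H_{b_0}$. For $b$ near $b_0$, there is a real-analytic family of isometries $\Phi_b$ from $\mathbb C^k$ onto the spectral subspace of $H_b$ for $I$. The matrix $M(b)=\Phi_b^*H_b\Phi_b$ is real-analytic.
- The one-sided derivatives of the bands in a direction $v$ are the eigenvalues of the compressions of $\sigma(v)$ to the eigenspaces.

Let $\dot H_b(v)$ be the compression of $\sigma(v)$ to $\ker H_b$. Call $A$ *regular* if, for every $b\in\mathsf K$, some $\dot H_b(v)$ is positive definite.

**Lemma 5.**

(a) *If $A$ is simple and satisfies* (G), *then it is regular and $\mathsf K$ is a real-analytic hypersurface.*

(b) *For any $A$, the endomorphism $A+\mu$ is regular for almost every $\mu\in\mathbb R$.*

*Proof.* (a) Near a point of $\mathsf K$, the vanishing band is analytic. Its gradient at that point is $J(\psi)$, where $\psi$ is a unit kernel element. This is nonzero by Lemma 4(a).

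(b) For each $k\geq1$, cover the set $\{(b,\mu):\dim\ker(H_b-\mu)=k\}$ by countably many boxes $U\times I$ on which $M(b)$ is defined and has size $k$. In such a box, the points of this set are those with $M(b)=\mu\cdot\mathrm{Id}$.

The set of $b\in U$ where $M(b)$ is scalar is real-analytic, so it is a countable union of smooth submanifolds $W$. On each of them, write $M=m\cdot\mathrm{Id}$. By Sard's theorem, almost every $\mu$ is a regular value of all these functions $m:W\to\mathbb R$.

For such $\mu$, each point $b\in W$ with $m(b)=\mu$ has a tangent vector $v$ with $dM_b(v)=\mathrm{Id}$. Since $H_b\Phi_b=\mu\Phi_b$ at this point and $\Phi^*\Phi$ is constant, we have $dM_b(v)=\Phi_b^*\sigma(v)\Phi_b$. This proves regularity. ∎

Put $n(b)=\max\{j:\omega_j(b)<0\}$.

**Lemma 6.** *Let $A$ be regular. Each $\mathsf K_j$ is a closed orientable topological manifold. It is bicollared in $\mathbb T$ and is the common boundary of $\{\omega_j\le0\}$ and $\{\omega_j\ge0\}$. Moreover, there are a vector field $V$ and a Morse–Smale function $f$ on $\mathbb T$ with the following properties.*

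(a) *On $\mathsf K$, we have $\dot H_b(V)>0$ and $df(V)>0$.*

(b) *At each critical point $x$ of $f$, we have $|f(x)+n(x)|<\frac14$.*

(c) *For every local system $\Gamma$, we have $H_*(\{f\le\frac12-j\};\Gamma)\cong H_*(X_j;\Gamma)$.*

(d) *Suppose $A$ is simple and $\mathsf K_j\ne\emptyset$. Then there is a union $R_j$ of components of $\{f\le-j-\frac1{16}\}$ that is disjoint from $\mathsf K$, has no critical point on its boundary, and on which $n=j$. It is isotopic to a thickening of a parallel copy of $\mathsf K_j$ inside $X_j$.*

*Proof.* Number the bands so that $\omega_j<-1$ for $j\le0$. By regularity, continuity of spectral projections, and a partition of unity, there are $V$ and $0<\delta<\frac13$ such that
$$\langle\sigma(V(b))\psi,\psi\rangle_{L^2}\ge\|\psi\|_{L^2}^2$$
whenever $\psi$ lies in the spectral subspace of $H_b$ for $[-3\delta,3\delta]$. Each band thus increases at rate at least one along $V$ while it lies in $(-3\delta,3\delta)$. The flow of $V$ gives a homeomorphism
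$$\{|\omega_j|\le2\delta\}\cong\mathsf K_j\times[-2\delta,2\delta]\tag{3}$$
whose second coordinate is $\omega_j$. If $A$ is simple, shrink $\delta$ so that these collars are pairwise disjoint.

Choose a smooth function $\beta$ with $\beta=-1$ on $(-\infty,-\delta]$, $\beta'>0$ on $(-\delta,\delta)$, and $\beta=0$ on $[\delta,\infty)$. If $A$ is simple, modify $\beta$ on $(-2\delta,-\delta)$ so that it has a single critical point there, a minimum of value $-\frac98$. Define
$$F=\sum_{j\ge1}\beta(\omega_j).$$
Locally $F$ is a constant plus $\operatorname{tr}\beta(M(b))$, so it is smooth. For an orthonormal eigenbasis $\psi_j$,
$$dF(V)=\sum_j\beta'(\omega_j)\langle\sigma(V)\psi_j,\psi_j\rangle_{L^2}.$$
Hence $dF(V)>0$ wherever some $|\omega_j|<\delta$. At all other points, $|F+n|\le\frac18$. In particular, half-integers are regular values of $F$.

We have $F\le-j$ where $\omega_j\le-\delta$, and $F\ge\frac78-j$ where $\omega_j\ge\delta$. In between, $F$ increases strictly along $V$. So the smooth hypersurface $\{F=\frac12-j\}$ is a graph over $\mathsf K_j$ in (3). This proves the assertions about $\mathsf K_j$. It also shows that $\{F\le\frac12-j\}$ and $X_j$ both deformation retract onto $\{\omega_j\le-\delta\}$.

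Thus $F$ satisfies (a)–(c). If $A$ is simple, then $F=1-j+\beta(\omega_j)$ on the collar (3). The part of $\{F\le-j-\frac1{16}\}$ in this collar then satisfies (d).

All these properties persist under $C^1$-small changes of $F$. Take $f$ to be a nearby Morse–Smale function. ∎

## 4. Proof of Theorem 3

Assume (G). Until §4.3, assume also that $A$ is regular, and take $f$ from Lemma 6.

### 4.1. Critical points and trajectories

Let $\pi(a)\in\mathbb T$ be the class of the harmonic part of $a$. Consider the perturbed Chern–Simons–Dirac functional
$$\mathcal L_\varepsilon(a,\Psi)=\tfrac12\langle a,\operatorname{curl}a\rangle_{L^2}+\tfrac12\langle(D_a-A)\Psi,\Psi\rangle_{L^2}+\varepsilon f(\pi(a)).$$
It is invariant under the full gauge group. Its downward gradient flow is
$$\dot a=-\operatorname{curl}a-\tfrac12\xi(\Psi)-\varepsilon\nabla f,\qquad\dot\Psi=-(D_a-A)\Psi.\tag{4}$$
By Lemma 4(b), the critical points of $\mathcal L_0$ have $\Psi=0$ and $da=0$.

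We use the following facts from [KM].

**(F1)** The terms involving $A$ and $f$ are tame perturbations (see also [L, §1]). An arbitrarily small further perturbation makes all critical points in the blow-up nondegenerate and all moduli spaces regular [KM, §§12, 15]. Compactness, for critical points and for trajectories of bounded energy, holds along convergent sequences of perturbations [KM, §§10.7, 11.6, 16].

**(F2)** Above a reducible critical point, the critical points in the blow-up correspond to the eigenvalues of the perturbed Dirac operator. They are *stable* if the eigenvalue is positive and *unstable* if it is negative. If there are no irreducible critical points, the unstable ones generate the complex for $\widehat{HM}$. In characteristic two its differential is
$$\hat\partial=\bar\partial^u_u+\bar\partial^s_u\,\partial^u_s.$$
Superscripts indicate the source. The barred maps count reducible trajectories in one-dimensional moduli spaces, and $\partial^u_s$ counts irreducible ones [KM, §§12.2, 22.1, 22.6].

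**(F3)** The homology, with local coefficients, is independent of the metric and the perturbation [KM, §23].

**Lemma 7.** *For small $\varepsilon>0$, the following hold.*

(a) *The critical points of $\mathcal L_\varepsilon$ are the points $(x,0)$ with $x\in\operatorname{Crit}f$.*

(b) *If $A$ is simple, a trajectory between critical points that starts in $R_j$ also ends in $R_j$.*

*Proof.* (a) The reducible critical points are as stated, because coexact and harmonic forms are orthogonal. To exclude irreducible ones, we adapt the argument of [L, §2].

Suppose $(a_i,\Psi_i)$ are irreducible critical points with $\varepsilon_i\to0$. After gauge transformations and passing to a subsequence, they converge to a critical point $(b,0)$ of $\mathcal L_0$. By elliptic estimates, we may also assume that $\psi_i=\Psi_i/\|\Psi_i\|_{L^2}$ converges to a unit element of $\ker H_b$. So $b\in\mathsf K$. Pairing the first critical point equation with the harmonic form $v=V(b)$ gives
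$$\tfrac12\|\Psi_i\|_{L^2}^2\langle\sigma(v)\psi_i,\psi_i\rangle_{L^2}+\varepsilon_i\,df_{\pi(a_i)}(v)=0.$$
Both terms are positive for large $i$ by Lemma 6(a), a contradiction.

(b) Let $C$ denote constants independent of $\varepsilon$. By (a), the drop of $\mathcal L_\varepsilon$ along a trajectory is at most $C\varepsilon$. Therefore
$$\int_{\mathbb R}\|(D_a-A)\Psi\|_{L^2}^2\,dt\le C\varepsilon.\tag{5}$$
As $\varepsilon\to0$, the coexact part of $a(t)$ tends to zero in $C^0$, uniformly in $t$ and in the trajectory. Otherwise a sequence of translates would converge locally to a zero-energy trajectory of $\mathcal L_0$, that is, to a critical point, with $da\neq0$.

Put $b(t)=\pi(a(t))$. Since $R_j$ is compact and disjoint from $\mathsf K$, for small $\varepsilon$ we get
$$\|\Psi\|_{L^2}\le C\|(D_a-A)\Psi\|_{L^2}\quad\text{whenever }b(t)\in R_j.$$
By (4), $\frac d{dt}f(b(t))\le C\|\Psi\|_{L^2}^2$. If the trajectory starts at $x\in R_j$, then up to any first exit time, (5) gives
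$$f(b(t))\le f(x)+C\varepsilon<-j-\tfrac1{16}.$$
So $b(t)$ never reaches $\partial R_j$. ∎

Fix such an $\varepsilon$, and add a sufficiently small perturbation as in (F1).

At $(x,0)$, the Hessian of $\mathcal L_\varepsilon$ on the Coulomb slice is the direct sum of $\varepsilon\operatorname{Hess}f$, of curl on coexact forms, and of $H_x$. It is invertible. By compactness and the implicit function theorem, the new functional has exactly one critical point in the slice near each $(x,0)$, and no others. By uniqueness, each is fixed by the constant gauge transformations, so it is reducible. We keep the name $x$ for it.

The trajectories of the new functional, before blowing up, have three properties.

**(T1)** If there is a trajectory from $x$ to $y$, then $n(y)\ge n(x)$. If moreover $A$ is simple and $x\in R_j$, then $y\in R_j$.

**(T2)** If there is a reducible trajectory from $x$ to $y\ne x$, then $\operatorname{ind}x>\operatorname{ind}y$. Here $\operatorname{ind}$ is the Morse index of $f$.

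**(T3)** If $\operatorname{ind}x-\operatorname{ind}y=1$, the reducible trajectories from $x$ to $y$ correspond bijectively to the gradient lines of $f$, preserving homotopy classes.

To see this, let the extra perturbation tend to zero. Trajectories then subconverge to broken trajectories of $\mathcal L_\varepsilon$. This gives $f(y)\le f(x)$, and (T1) follows from Lemmas 6(b) and 7(b).

On a reducible trajectory of $\mathcal L_\varepsilon$, the coexact part of $a$ is a bounded solution of $\dot a=-\operatorname{curl}a$, so it vanishes. These trajectories are therefore the gradient lines of $\varepsilon f$, and the Morse–Smale condition gives (T2). They are transversely cut out, because $d/dt+\operatorname{curl}$ is invertible on coexact forms. When the index difference is one they cannot break, so the implicit function theorem gives (T3).

### 4.2. The band filtration

Number the eigenvalues of the perturbed Dirac operators by continuity. The critical points in the blow-up are then pairs $(x,j)$ with $j\in\mathbb Z$. The pair $(x,j)$ is unstable exactly when $j\le n(x)$.

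The linearized equation at a reducible trajectory is triangular, with a connection part and a spinor part. The bands are numbered continuously over $\mathbb T$. So the spectral flow formula [KM, §§14, 33] shows that the reducible moduli space from $(x,j)$ to $(y,j')$ has dimension
$$\operatorname{ind}x-\operatorname{ind}y+2(j-j').\tag{6}$$
Accordingly, the generator $(x,j)$ has degree $\operatorname{ind}x+2j$.

When (6) equals one we have $x\neq y$, so (T2) gives $j'\ge j$. Thus the barred maps never decrease the band number.

The map $\partial^u_s$ strictly increases the band number. Indeed, suppose it connects an unstable $(x,j)$ to a stable $(y,j')$. Then (T1) gives
$$j\le n(x)\le n(y)<j'.$$

It follows that the generators with band number at least $j$ span a subcomplex $\mathcal F^j$. This filtration is finite in each degree, and irreducible trajectories do not contribute to the associated graded complex.

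By Lemma 6(b), $\mathcal F^j/\mathcal F^{j+1}$ is generated by the critical points of $f$ in $\{f\le\frac12-j\}$. We claim that its differential is the Morse differential. By (T3), it suffices to show that each reducible trajectory from $x$ to $y$ with $\operatorname{ind}x-\operatorname{ind}y=1$ has exactly one lift from $(x,j)$ to $(y,j)$.

Let $H(t)$ be the path of perturbed Dirac operators along the trajectory. Lifts are complex lines of solutions of $\dot\phi+H(t)\phi=0$ that converge to eigenlines at both ends [KM, §33]. Consider the lifts from some $(x,i)$ with $i\le j$ to some $(y,i')$ with $i'\ge j$. They are the lines in the kernel of $d/dt+H(t)$ on an exponentially weighted space. The weight lies just above the $j$th eigenvalue at $-\infty$, and just below it at $+\infty$.

This operator has complex index one, so its kernel is nonzero. By (6) and regularity of the moduli spaces, every such lift has $i=i'=j$ and is isolated. The projectivized kernel is therefore a single point, which proves the claim.

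By Lemma 6(c), the filtration has $E^1_{p,j}=H_p(X_j;\Gamma)$. This proves Theorem 3(a) for regular $A$.

### 4.3. Completion of the proof

**Part (a) in general.** Each $\omega_j$ is continuous and subanalytic, being locally an ordered eigenvalue of an analytic matrix. By Hardt's triviality theorem [DM, §4], $\omega_j$ is a trivial fibration over some interval $(-\eta,0)$. Hence $\{\omega_j<\mu\}\hookrightarrow X_j$ is a homotopy equivalence for $-\eta<\mu<0$. One $\eta$ serves for all $j$, since only finitely many bands meet $[-1,0]$.

By Lemma 5(b), we can choose such a $\mu$ with $A+\mu$ regular and still satisfying (G). The spectral sequence for $A+\mu$ is the one required.

**A consequence of duality.** Let $\chi$ be nontrivial. Then $H_*(\mathbb T;\chi)=0$ by the Künneth formula. For regular $A$, put $X_j^\pm=\{\pm\omega_j\ge0\}$, so that $X_j^-\simeq X_j$. The Mayer–Vietoris sequence shows that the inclusions induce an isomorphism
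$$H_*(\mathsf K_j;\chi)\cong H_*(X_j^-;\chi)\oplus H_*(X_j^+;\chi).\tag{7}$$
With $d=b_1(Y)$, Poincaré–Lefschetz duality and excision give
$$H_p(X_j^+;\chi)\cong H^{d-p}(\mathbb T,X_j^-;\chi)\cong H_{d-p-1}(X_j^-;\chi^{-1})^*.\tag{8}$$

**Part (b).** Suppose $b_1(Y)\le3$. Each $X_j$ is either $\mathbb T$ or a proper open subset, so $H_p(X_j;\chi)=0$ for $p\ge3$. Every differential lowers $p$ by at least three, so all differentials vanish.

Suppose instead that $A$ is simple, and hence regular. The generators $(x,j)$ with $x\in R_j$ span a subcomplex. Indeed, by (T1) the differential of such a generator involves only unstable $(y,j')$ with $y\in R_j$. For these, $j\le j'\le n(y)=j$.

This subcomplex is the Morse complex of $R_j$. So the image of $H_*(R_j;\chi)\to H_*(X_j;\chi)=E^1_{*,j}$ consists of permanent cycles. By Lemma 6(d) and (7), this map is onto. If $\mathsf K_j$ is empty, then $E^1_{*,j}=0$ by (7). Again all differentials vanish.

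**Part (c).** Whenever $A$ is regular and (b) applies, summing (7) and (8) over $j$ gives
$$\sum_j\dim H_*(\mathsf K_j;\chi)=h(\chi)+h(\chi^{-1}).\tag{9}$$
For simple $A$, the locus $\mathsf K$ is the disjoint union of the $\mathsf K_j$. Together with Lemma 5(a), this proves (c). ∎

## 5. Proof of Theorem 1

For a flat metric, take $\mathsf s_0$ as the origin of $\mathbb T$. Then
$$\operatorname{spec}D_b=\{\pm|b+k|:k\in2\pi H^1(T^3;\mathbb Z)\},\qquad\lambda_1^*=\min_{k\ne0}|k|^2,\tag{10}$$
where $|\cdot|$ is the pointwise norm of a parallel form. For a small constant $A>0$, one $X_j$ is a ball and the others are empty or all of $\mathbb T$. Theorem 3(b) and (F3) give
$$h(\chi)=1\quad\text{for every nontrivial }\chi.$$
Now let $(g,A)$ be any pair satisfying (G).

**Step 1: if $A$ is regular, then case 1 holds.** Let $\Sigma$ be the abstract disjoint union of the closed orientable surfaces $\mathsf K_j$. We use characters with values in $\mathbb F_4^\times\cong\mathbb Z/3$, that is, elements of $H^1(\mathbb T;\mathbb Z/3)\cong(\mathbb Z/3)^3$. By (9),
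$$\dim H_*(\Sigma;\chi)=2\quad\text{for every nontrivial }\chi.$$

No component of $\Sigma$ is a torus. Otherwise some nontrivial $\chi$ would restrict trivially to it, and it would contribute $4$. A component of genus $m$ contributes at least $|2-2m|$, by its Euler characteristic. So $\Sigma$ is connected, of genus $0$ or $2$.

Since $\Sigma$ bounds in $\mathbb T$, the image of $H^1(\mathbb T;\mathbb Z/3)$ in $H^1(\Sigma;\mathbb Z/3)$ is isotropic for the cup product. In genus $2$ this image has dimension at most two. Some nontrivial $\chi$ would then restrict trivially and give total dimension $6$. Hence $\Sigma$ is a sphere.

In particular, only one $\mathsf K_j$ is nonempty, so $A$ is simple and $\mathsf K=\Sigma$. It is real-analytic by Lemma 5(a). Simplicity is an open condition, and regular $A$ are dense by Lemma 5(b). So case 1 holds on an open dense set.

**Step 2: the structure of a point where regularity fails.** Suppose that $b_0\in\mathsf K$ and that no $\dot H_{b_0}(v)$ is positive definite. Put $W=\ker H_{b_0}$. The following argument is a variant of the convexity theorem for joint numerical ranges [AP].

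By the separation theorem, $0$ lies in the convex hull of $\{J(\psi):\psi\in W,\ \|\psi\|_{L^2}=1\}$. Extend $J$ linearly to Hermitian operators on $W$ by $J(\psi\psi^*)=J(\psi)$. Then
$$\{P\ge0:\operatorname{tr}P=1,\ J(P)=0\}$$
is nonempty, compact and convex. Let $P$ be an extreme point, with range $W_0$.

By extremality, the map $(\operatorname{tr},J)$ to $\mathbb R^4$ is injective on Hermitian operators on $W_0$. So $\dim W_0\le2$. Lemma 4(a) excludes $\dim W_0=1$. Thus $\dim W_0=2$ and $(\operatorname{tr},J)$ is an isomorphism. Consequently $J$ maps the sphere $\mathbb P(W_0)$ of rank-one projections bijectively onto an ellipsoid with $0$ in its interior.

By Lemma 4(a), the map $J/|J|:\mathbb P(W)\to S^2$ is defined everywhere. It has degree $\pm1$ on the line $\mathbb P(W_0)$. So the generator of $H^2(S^2)$ pulls back to a generator of $H^2(\mathbb P(W))$, whose square must vanish. This forces $W=W_0$.

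Since the ellipsoid surrounds $0$, each $\dot H_{b_0}(v)$ with $v\neq0$ has one positive and one negative eigenvalue. The two bands vanishing at $b_0$ therefore satisfy
$$\omega_j(b_0+v)\le-c|v|,\qquad\omega_{j+1}(b_0+v)\ge c|v|\tag{11}$$
for some $c>0$ and all small $v$.

**Step 3: if $A$ is not regular, then case 2 holds.** Take $b_0$ as in Step 2, and a small closed ball $B$ around it. By (11), $B\cap\mathsf K=\{b_0\}$. For all small $\mu>0$, the locus $\mathsf K(A+\mu)$ meets the interior of $B$ and misses $\partial B$. For almost all such $\mu$ it is connected, by Step 1 and Lemma 5(b), and hence it lies in $B$.

Suppose $b'$ is another point of $\mathsf K$. By Lemma 4(a), some $\dot H_{b'}(v)$ has a positive eigenvalue. So some band vanishing at $b'$ is positive at points arbitrarily near $b'$. Then $\mathsf K(A+\mu)$ has points outside $B$ for all small $\mu>0$, a contradiction. Hence $\mathsf K=\{b_0\}$.

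**Step 4: the position of $\mathsf K$ when $A_0=0$.** The quaternionic structure on $S$ conjugates $H_b$ to $H_{-b}$. So $\mathsf K$ is invariant under $b\mapsto-b$. The fixed points of this involution are the eight spin structures, and at these points all eigenvalues have even multiplicity.

For a spin structure $\mathsf s\neq\mathsf s_0$, the parity of $n(\mathsf s)-n(\mathsf s_0)$ is therefore unchanged by deformations of $(g,\tau)$; compare [L3]. By (10), it is odd for a flat metric and a small constant $\tau>0$. So it is always odd.

In case 1, no spin structure lies on $\mathsf K$, and this parity shows that $\mathsf K$ separates $\mathsf s_0$ from the other seven. By Alexander's theorem, $\mathsf K$ bounds a ball. The other side is not simply connected, so the ball is invariant under the involution. It contains a fixed point by Brouwer's theorem.

The ball cannot contain two fixed points. If it did, a lift of it to $\mathbb R^3$ would be a compact set invariant under two distinct point reflections, and hence under a nonzero translation. So it contains exactly one spin structure, which must be $\mathsf s_0$.

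In case 2, apply this to the spheres $\mathsf K(A+\mu)\subset B$ from Step 3. We get $\mathsf s_0\in B$ for arbitrarily small $B$, so $b_0=\mathsf s_0$. ∎

*Proof of the Corollary.* If $|\mu|<\gamma(g)/(2\sqrt{\lambda_1^*})$, then $A=\mu$ satisfies (G). By Theorem 1 and Step 4, $\mathsf K(\mu)$ contains no spin structure other than $\mathsf s_0$. For a flat metric $\gamma(g)=\lambda_1^*$, and (10) gives equality at $b=k/2$, where $k$ is a shortest nonzero lattice vector. ∎

## 6. Proof of Theorem 2

For (a), formula (10) shows that $\mathsf K$ is the image of a round sphere of radius $|k|/2$, where $k$ is a shortest nonzero lattice vector. This sphere touches itself at $k/2$.

For (b), we join two long regions with Sol geometry and add a slight shear. The choice is suggested by Lin's work on Sol manifolds [L2], which lie at the borderline of spectral largeness. Below, $o(1)$ refers to $L\to\infty$, and the constants in $O(t)$ are independent of $L$ and $r$.

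**The metrics.** Choose a smooth function $p$ on $[-L/4,L/4]$ that equals $\pm1$ near $\pm L/4$ and is $o(1)$-close to $\tanh z$ in $C^2$. Extend it by $p(z+L/2)=-p(z)$. It has mean zero, so $p=\varphi'$ for an $L$-periodic function $\varphi$.

For $r>0$ and $0\le t\le1$, give $(\mathbb R/\mathbb Z)^2\times\mathbb R/L\mathbb Z$ the orthonormal coframe
$$e^1=re^{\varphi}\big(dx+te^{-2\varphi}p\,dy\big),\qquad e^2=re^{-\varphi}dy,\qquad e^3=dz.$$
With $q=t(p'-2p^2)$, we have
$$de^1=e^3\wedge(pe^1+qe^2),\qquad de^2=-p\,e^3\wedge e^2,\qquad de^3=0.$$
The connection and curvature coefficients in this frame are polynomials in $p,q,p',q'$, independent of $r$.

**Curvature.** At $t=0$, the sectional curvatures of the coordinate planes are $p^2$, $-p^2-p'$ and $-p^2+p'$. The Ricci eigenvalues are $-p'$, $p'$ and $-2p^2$. Hence
$$s=-2p^2,\qquad\tilde s=-2p^2-|p'|.\tag{12}$$
Since $2\tanh^2+\operatorname{sech}^2\le2$ and $p$ attains the value $1$, we obtain
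$$-\tfrac12\inf\tilde s=1+o(1)+O(t).\tag{13}$$

**Nonzero Fourier modes.** Translations in $(x,y)$ preserve the frame. So the Hodge Laplacian and the Dirac operators preserve Fourier modes in $(x,y)$. On forms or spinors with nonzero frequency in $\pi\mathbb Z^2$,
$$\|\nabla\phi\|_{L^2}\ge(c/r-C)\|\phi\|_{L^2},$$
where $c>0$ and $C$ depend only on $L$. By the Bochner and Lichnerowicz formulas, all eigenvalues on these modes exceed $2$ in absolute value once $r$ is small. We always choose $r$ last, so that this holds for all $t$.

**The coexact gap.** An invariant form $\sum u_i(z)e^i$ is coclosed only if $u_3$ is constant, and coexact only if $u_3=0$. On the pairs $(u_1,u_2)$, curl acts as
$$C_t=\begin{pmatrix}-q&T^*\\T&0\end{pmatrix},\qquad T=\partial_z+p.$$
We have $T^*T=-\partial_z^2+p^2-p'$. Uniformly on $[-L/2,L/2]$,
$$p^2-p'=1-2\operatorname{sech}^2z+o(1).$$
Put $w=\tanh z$, so that $w''=-2w\operatorname{sech}^2z$. For smooth real $v$ with $v(0)=0$, integration by parts gives
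$$\int_0^{L/2}\big(v'^2-2v^2\operatorname{sech}^2z\big)=\int_0^{L/2}\Big(v'-\frac{w'}wv\Big)^2+\Big(\frac{w'}wv^2\Big)(L/2)\ge0.$$
The same inequality holds on $[-L/2,0]$. By min–max, the second eigenvalue of $T^*T$ is at least $1-o(1)$.

Both $T$ and $T^*$ have one-dimensional kernel, and $T^*T$ and $TT^*$ have the same nonzero spectrum. So the third smallest singular value of $C_0$ is at least $1-o(1)$. Now $\|C_t-C_0\|=O(t)$, and $C_t$ annihilates $dx$ and $dy$. Every nonzero eigenvalue of $C_t$ therefore has absolute value at least $1-o(1)-O(t)$. Hence
$$\lambda_1^*\ge1-o(1)-O(t).\tag{14}$$

By (13) and (14), there is $t_0>0$, independent of $L$, such that the inequality in Theorem 2(b) holds for all $t\in[0,t_0]$ and all large $L$.

**Many bands cross zero.** Take the spin structure defined by the frame as the origin of $\mathbb T$. Let $b'=[\pi\,dx]$. At $b'$ all frequencies are nonzero, so $D_{b'}$ is invertible for every $t$.

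The dual frame $e_1,e_2,e_3$ is divergence-free. In the associated trivialization of $S$, the spin Dirac operator is therefore
$$D_0=i\sum_k\sigma_ke_k\pm\tfrac14*\sum_ke^k\wedge de^k.$$
The fixed sign is irrelevant here. Since $*\sum e^k\wedge de^k=-q$, the operator acts on invariant spinors as $i\sigma_3\partial_z\mp q/4$. Its eigenvalues there are
$$\frac1L\Big(2\pi m\pm\frac t2\int_0^Lp^2\,dz\Big),\qquad m\in\mathbb Z,$$
each with multiplicity two.

Take $A=0$ and number the bands continuously in $t$. As $t$ runs from $0$ to $t_0$, the integer $n(b')$ stays constant. The change in $n(0)$ tends to infinity in absolute value with $L$, because $\int_0^L p^2\sim L$. For large $L$, one of the two metrics $t=0$, $t=t_0$ therefore satisfies
$$|n(0)-n(b')|\ge N+2.$$

Since $\dim\ker D_0\le2$, at least $N$ bands of this metric take both signs. This persists for all small $A$, because each band moves by at most $\|A\|$. So at least $N$ of the sets $\mathsf K_j$ separate $\mathbb T$, and $\mathsf K$ is not a point. If $A$ is simple, these closed sets are disjoint, so $\mathsf K$ has at least $N$ components. Thus neither case of Theorem 1 holds. ∎

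**The scalar curvature condition covers new metrics.** On $\mathbb R^3/\mathbb Z^3$, take
$$g_m=e^{2\varphi}dx^2+e^{-2\varphi}dy^2+dz^2,\qquad\varphi=\frac{\sin2\pi mz}{2\pi m}.$$
By (12), $s\ge-2$, while $\inf\tilde s\to-\infty$. The metrics converge in $C^0$ to the standard flat metric, so $\lambda_1^*\to4\pi^2$ by [Do]. For large $m$ we have $\gamma(g_m)>0$, although $g_m$ is not spectrally large.

I do not know whether the coefficient $\frac34$ in $\gamma(g)$ is optimal, or whether the term $\|A_0\|^2$ in (G) is needed.
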